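\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\bx}{\mathbf x}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

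\title[Totally symmetric sets of matrices]{Totally symmetric sets of matrices in all characteristics and beyond the maximal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of $k$ matrices is totally symmetric if each of its permutations is induced by a conjugation. Caplinger and Salter showed that over $\mathbb C$ such a set needs dimension at least $k-1$, and they classified the extremal sets. We obtain the bound and the classification in every characteristic. We then extend the classification to all dimensions up to about $k^2/2$, provided that $k\ge 15$ is invertible in the field. In characteristic zero we also find the exact dimension at which totally symmetric sets stop coming from linear representations of the symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $p\ge0$, and let $V=F^n$. A set $\cA=\{A_1,\dots,A_k\}\subset\End(V)$ of cardinality $k$ is \emph{totally symmetric} if there is a map of sets $\rho:\Sigma_k\to\GL(V)$, called a \emph{realization map}, with $\rho(\sigma)A_i\rho(\sigma)^{-1}=A_{\sigma(i)}$ for all $\sigma$ and $i$. For $F=\mathbb C$, Caplinger--Salter \cite{CS} bounded $k$ in terms of $n$ and listed the sets attaining the bound. Our first two results remove the restriction on the field.

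\begin{maintheorem}\label{thm:A}
Over any field $F$, a totally symmetric set in $\End(F^n)$ has at most $n+1$ elements, and a commutative one has at most $n$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $F$ be algebraically closed, let $n\ge2$, and let $\cA\subset\End(F^n)$ be totally symmetric of cardinality $k$.
\begin{enumerate}
\item If $k=n+1$, then $\cA$ is a noncommutative simplex construction (Example~\ref{ex:nc}) or the dual of one, or else $n=4$ and $\cA$ is a $\tilde\Sigma_5$ construction (Example~\ref{ex:five}).
\item If $k=n$ and $\cA$ is commutative, then $\cA$ is a standard construction, a simplex construction or the dual of one (Example~\ref{ex:comm}), or else $n=4$, $p\ne2$ and $\cA$ is a sporadic construction (Example~\ref{ex:four}).
\end{enumerate}
\end{maintheorem}

The list does depend on $p$. The dual in (1) gives a new family when $p$ divides $k\ge 4$, and the $\tilde\Sigma_5$ construction becomes block triangular when $p=5$.

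For a given $k$, Theorem~\ref{thm:B} concerns only the smallest possible dimension. Our main result covers a range of dimensions that is quadratic in $k$. Let $Q=F^k/\langle(1,\dots,1)\rangle$, let $e_1,\dots,e_k\in Q$ be the images of the basis vectors, and define $\alpha_i\in Q^*$ by $\alpha_i(e_j)=k\delta_{ij}-1$. A \emph{datum} $\bx$ consists of finite-dimensional vector spaces $M,L$ and linear maps
\[
a,b:M\to M,\qquad c:L\to M,\qquad d:M\to L,\qquad a':L\to L.
\]
In other words, it is a representation of a quiver with two vertices and five arrows. It defines operators
\begin{equation}\label{eq:model}
A_i(\bx)=\blk{1\otimes a+e_i\alpha_i\otimes b}{e_i\otimes c}{\alpha_i\otimes d}{a'}\qquad\text{on }(Q\otimes M)\oplus L.
\end{equation}
For $k\ge3$ these form a totally symmetric set $\cA(\bx)$ of cardinality $k$, unless $b,c,d$ all vanish. Call $\bx$ \emph{reduced} if it has no nonzero direct summand with $L=0$ and $b=0$. Put
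\[
\delta(k)=\tfrac12k(k-3)\quad\text{if }p=0,\qquad\qquad \delta(k)=\tfrac12k(k-5)+1\quad\text{if }p>0.
\]
Throughout, the condition $p\nmid k$ includes the case $p=0$.

\begin{maintheorem}\label{thm:C}
Let $F$ be algebraically closed, and suppose that $k\ge15$, $p\nmid k$ and $n<\delta(k)$. Every totally symmetric set of cardinality $k$ in $\End(F^n)$ is isomorphic to $\cA(\bx)$ for a reduced datum $\bx$, and $\bx$ is unique up to isomorphism. The set is commutative if and only if
\begin{equation}\label{eq:comm}
ab=ba,\qquad cd=b^2,\qquad (a+b)c=ca',\qquad d(a+b)=a'd.
\end{equation}
\end{maintheorem}

Neither irreducibility nor diagonalizability is assumed, so in this range Theorem~\ref{thm:C} solves the extension problem left open in \cite{CS}. For $p=0$ the conclusion fails at $n=\delta(k)$ (Remark~\ref{rem:sharp}). We do not claim that the range is optimal for $p>0$. The hypothesis $p\nmid k$ cannot be dropped (Example~\ref{ex:bad}). When $p\mid k$ we have no complete classification beyond Theorem~\ref{thm:B}, although Theorem~\ref{thm:C} describes any $k-1$ of the elements if $k\ge16$ and $n<\delta(k-1)$.

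The main point in proving Theorem~\ref{thm:C} is that the realization map can be chosen to be a homomorphism. In characteristic zero we determine, for every $k\ge4$, exactly how far this remains true.

\begin{maintheorem}\label{thm:D}
Let $F$ be algebraically closed of characteristic zero, and let $k\ge4$. The least dimension in which some totally symmetric set of cardinality $k$ has no homomorphic realization map is
\[
N(k)=\min\left\{2^{\lfloor k/2\rfloor},\ 4\binom k4\right\}.
\]
\end{maintheorem}

Thus, in dimensions below $N(k)$, every totally symmetric set is the orbit of an element of $\End_{\Sigma_{k-1}}(V)$ for some representation $V$ of $\Sigma_k$.

\para{History and context}
Totally symmetric sets originate in the work of Kordek--Margalit \cite{KM} on homomorphisms of braid groups. Caplinger \cite{Cap} bounded their size in finite groups, and \cite{CM} surveys the subject. The closest earlier work is \cite{CS}, which contains Theorems~\ref{thm:A} and~\ref{thm:B} for $F=\mathbb C$ and classifies the irreducible commutative sets over $\mathbb C$. The complex examples in Section~\ref{sec:ex}, and their names, are taken from there. (In the statement given in \cite{CS}, the $\tilde\Sigma_5$ construction is listed under $n=5$, which is its cardinality, and the dual simplex construction appears only in the proof.) We also borrow from \cite{CS} the use of the transpositions $(1\,i)$ to bound the dimension of a representation of a symmetric group. Totally symmetric families of subspaces have been built from representations of $\Sigma_k$ in \cite{FIJM} and from anticommuting matrices in \cite{FGI}.

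The arguments of \cite{CS} go through arrangements of eigenspaces. We instead regard a tuple as a module over a free algebra and study the group of all matrices that permute it. This framework is the usual Clifford theory of indecomposable modules.

\para{Organization}
Section~\ref{sec:basic} sets up the module-theoretic language, and Section~\ref{sec:ex} gives the extremal examples. Theorems~\ref{thm:A} and~\ref{thm:B} are proved together by induction in Sections~\ref{sec:ind}--\ref{sec:cmax}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:quad}, and Theorem~\ref{thm:D} in Section~\ref{sec:lin}.

\section{Basic notions}\label{sec:basic}

Total symmetry survives extension of scalars, so from now on $F$ is algebraically closed.

\subsection{Tuples as modules}
A $k$-tuple $(A_1,\dots,A_k)$ of endomorphisms makes $V$ a module over $R=F\langle x_1,\dots,x_k\rangle$. Isomorphism, direct sum and indecomposability refer to this structure. The \emph{dual} tuple consists of the transposes. Put
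\[
G(V)=\{(g,\sigma)\in\GL(V)\times\Sigma_k: gA_ig^{-1}=A_{\sigma(i)}\text{ for all }i\},
\]
let $\pi:G(V)\to\Sigma_k$ be the projection, and let $H(V)$ be its image. The tuple is \emph{totally symmetric} if $H(V)=\Sigma_k$, and \emph{alternating} if $k\ge4$ and $H(V)$ contains the alternating group $\Alt_k$. In both cases $H(V)$ is $2$-transitive. Hence the $A_i$ are either distinct or all equal (``collision implies collapse'' \cite{KM,CS}). A tuple whose entries are all equal is \emph{degenerate}. When the entries are distinct we view $G(V)$ as a subgroup of $\GL(V)$.

The group $\Sigma_k$ acts on isomorphism classes of $R$-modules by renumbering, and the stabilizer of $U$ is $H(U)$. For $U$ indecomposable, the \emph{orbit sum} $\cO(U)$ is the direct sum of the $[\Sigma_k:H(U)]$ distinct translates of $U$. By the Krull--Schmidt theorem, the totally symmetric tuples are exactly the direct sums of orbit sums.

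Write $E=\End_R(V)$ and let $J$ be its radical. Then $\ker\pi=E^\times$, and $G(V)$ normalizes $J$. If $1+J\le G\le G(V)$ and $W$ is a $G$-composition factor of $V$, then $JW$ is a proper submodule of $W$, so $1+J$ acts trivially on $W$. Composition factors will always be taken with respect to a group.

If $V$ is indecomposable, then $E^\times=F^\times\times(1+J)$. In that case $G(V)/(1+J)$ is a central extension of $H(V)$ by $F^\times$, and we denote its class by
\[
\omega(V)\in H^2(H(V),F^\times).
\]
Each $G(V)$-composition factor of $V$ is then an irreducible projective representation of $H(V)$ of class $\omega(V)$.

A projective representation is \emph{linear} if its class is trivial, and we then rescale it to an ordinary representation. Recall that the class is killed by the dimension. By Schur's theorem \cite{HH}, $H^2(\Sigma_k,F^\times)$ is trivial if $k\le3$ or $p=2$, and has order two otherwise. So projective representations of $\Sigma_k$ of odd dimension are linear.

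\subsection{The permutation module}
Let $P=F^k$ be the permutation module, let $S\subset P$ be the sum-zero hyperplane, and let $D$ be the image of $S$ in $Q$.

\begin{lemma}\label{lem:perm}
Let $k\ge3$.
\begin{enumerate}
\item The submodules of $P$ are $0$, the constants, $S$ and $P$. The only irreducible quotient of $S$ is $D$. If $p\mid k$ then $\dim D=k-2$. Otherwise $S\cong D=Q$ and $P\cong Q\oplus F$.
\item If a line in a linear representation of $\Sigma_k$ is stable under $\Sigma_{k-1}$ but not under $\Sigma_k$, then its translates span a copy of $P$ or $Q$, possibly twisted by $\sgn$.
\item The $\Sigma_{k-1}$-invariants of $Q$, $Q^*$ and $\End(Q)$ have bases $\{e_k\}$, $\{\alpha_k\}$ and $\{1,e_k\alpha_k\}$. For $k\ge5$ the same holds for $\Alt_{k-1}$.
\item For a totally symmetric set of cardinality $k$, the span of the $A_i-A_j$, with $G(V)$ acting by conjugation, is a nonzero quotient of $S$.
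\end{enumerate}
\end{lemma}

\begin{proof}
If $v\in P$ has $v_i\ne v_j$, then $v-(i\,j)v$ generates $S$. This gives (1). In (2), twist so that the line is fixed pointwise by $\Sigma_{k-1}$. The span is then a quotient of $P$ of dimension greater than one. For (3), note that $e_1,\dots,e_{k-1}$ is a basis of $Q$ that is permuted $2$-transitively. For (4), send the $i$th basis vector of $P$ to $A_i$.
\end{proof}

\section{The extremal constructions}\label{sec:ex}

In these examples $\lambda,\mu,\nu\in F$, with $\mu\ne0$ and $\nu\ne\lambda$.

\begin{example}[The noncommutative simplex construction]\label{ex:nc}
For $k\ge3$, put $A_i=\lambda+\mu e_i\alpha_i$ on $Q$. These operators do not commute. Their sum is scalar, since $\sum_ie_i\alpha_i=k$.
\end{example}

\begin{example}[The standard and simplex constructions]\label{ex:comm}
In the \emph{standard construction}, $A_i$ is the diagonal $k\times k$ matrix with $\nu$ in position $i$ and $\lambda$ elsewhere. The \emph{simplex construction} is
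\[
A_i=\blk{\lambda}{e_i}{0}{\lambda}\quad\text{on }Q\oplus F,
\]
where we exclude the degenerate case $k=p=2$. Both sets are commutative.
\end{example}

For $p\ne2$, the space $\sltwo$ of traceless $2\times2$ matrices carries the nondegenerate quadratic form $X\mapsto X^2\in F$. Its isometries are the maps $X\mapsto\pm gXg^{-1}$. Let $X_1,\dots,X_4\in\sltwo$ have coordinates $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$ in an orthonormal basis. They span $\sltwo$ and sum to zero, and each of their permutations is induced by an isometry.

\begin{lemma}\label{lem:tet}
Suppose that $Y_1,\dots,Y_4$ span $\sltwo$ and that each of their permutations is induced by an isometry. Then $Y_i=tgX_ig^{-1}$ for some $t\in F^\times$ and $g\in\GL_2(F)$.
\end{lemma}

\begin{proof}
The relations among the $Y_i$ form a one-dimensional submodule of $P$, so $\sum Y_i=0$. Their Gram matrix is nonzero, is $\Sigma_4$-invariant and has zero row sums. It is therefore a nonzero multiple of the Gram matrix of the $X_i$.
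\end{proof}

\begin{example}[The sporadic construction]\label{ex:four}
For $p\neq2$, the four matrices
\[
A_i=\blk{\lambda}{X_i}{0}{\lambda}\in\End(F^4)
\]
commute, and their permutations are realized by matrices $\mathrm{diag}(\pm g,g)$.
\end{example}

\begin{example}[The $\tilde\Sigma_5$ construction]\label{ex:five}
Let $k=5$, and suppose first that $p\ne5$. The quadratic form $2\sum x_i^2-\sum_{i<j}x_ix_j$ descends to $Q$, where its polar form has determinant $125$. Its Clifford algebra is therefore $\End(F^4)$. The images $\gamma_i$ of the $e_i$ satisfy
\[
\gamma_i^2=2,\qquad \gamma_i\gamma_j+\gamma_j\gamma_i=-1\quad(i\ne j),\qquad \textstyle\sum\gamma_i=0.
\]
Each permutation of the $\gamma_i$ extends to an automorphism of $\End(F^4)$, and this is inner. Put $A_i=\lambda+\mu\gamma_i$.

If $p=5$, put $X_5=0$ and
\[
A_i=\blk{\lambda}{X_i}{0}{\nu}\qquad(1\le i\le5).
\]
Since $8=3$ in $F$, we have $(X_i-X_j)^2=3$ for all $i\ne j$. So each permutation of the five points is induced by an affine isometry of $\sltwo$. As $\lambda\ne\nu$, every affine isometry is realized by conjugation by a block triangular matrix.

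In both cases the $A_i$ do not commute and their sum is scalar.
\end{example}

\section{The induction hypothesis and first reductions}\label{sec:ind}

We prove Theorems~\ref{thm:A} and~\ref{thm:B} by induction on $n$. Conjugation is trivial when $n=1$, which settles that case. In Sections~\ref{sec:ind}--\ref{sec:cmax} we fix $n\ge2$ and assume both theorems in smaller dimensions.

\begin{lemma}\label{lem:small}
Let $m<n$.
\begin{enumerate}
\item A nondegenerate alternating $l$-tuple on $F^m$ has $m\ge l-2$.
\item If $l\ge5$, an irreducible projective representation of $\Sigma_l$ of dimension $m>1$ has $m\ge l-3$, and has $m\ge l-2$ if it is linear. In particular $2m>l$, unless $l=5$, $m=2$ and the representation is not linear.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $m\ge2$. The first $l-2$ entries are totally symmetric, so $m\ge l-3$. If equality holds, then $A_1+\dots+A_{l-2}$ is scalar by Theorem~\ref{thm:B}(1). Realizing the $3$-cycle on the last three indices gives $A_{l-2}=A_{l-1}$, a contradiction.

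(2) For $i<l$, let $t_i$ represent the transposition $(i\,l)$. These transpositions generate $\Sigma_l$, so the $t_i$ are not all proportional. In the linear case they form a totally symmetric set of cardinality $l-1$, and $m\ge l-2$.

In general $\Sigma_l$ acts linearly on $\End(F^m)$ by conjugation. The stabilizer of $1$ in $\Alt_{l-1}$ multiplies $t_1$ by scalars, which are $\pm1$ because $t_1^2$ is scalar. Being generated by $3$-cycles, this stabilizer fixes $t_1$. The $\Alt_{l-1}$-orbit of $t_1$ is thus a nondegenerate alternating $(l-1)$-tuple, and (1) gives $m\ge l-3$. The last assertion follows, since for $l=6$ a representation of dimension $3$ would be linear.
\end{proof}

Call a totally symmetric set $\cA\subset\End(V)$ with $\dim V=n$ \emph{critical} if $k=n+1$, or if $k=n$ and $\cA$ is commutative. We write $G=G(V)$. By induction, a critical set is degenerate on each subquotient of dimension less than $n$ that is invariant under both $\cA$ and $G$.

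\begin{remark}\label{rem:cyclic}
Suppose that the $A_i$ are distinct and commute, and that some realized permutation fixes $1$ and sends $2$ to $3$. Then $A_1$ has no cyclic vector. Otherwise $A_2$ would be a polynomial in $A_1$, which would give $A_2=A_3$.
\end{remark}

\begin{lemma}\label{lem:indec}
A critical set is either standard or indecomposable.
\end{lemma}

\begin{proof}
Choose a nondegenerate indecomposable summand $U$ of $V$, and let $m=[\Sigma_k:H(U)]$. Then $m\dim U\le n\le k$. If $m=1$, induction gives $U=V$. If $\dim U=1$, then $H(U)$ is a proper Young subgroup. So $m\ge k$, with equality only for a point stabilizer, and $V=\cO(U)$ is standard.

Otherwise $2\le m\le k/2$, so $H(U)=\Alt_k$. Lemma~\ref{lem:small} gives $k-2\le\dim U\le n/2$. This forces $k=n=4$ and $\dim U=2$, so $\cA$ is commutative. A nonscalar $2\times2$ matrix has a cyclic vector, contrary to Remark~\ref{rem:cyclic}.
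\end{proof}

\begin{lemma}\label{lem:hyp}
Let $\cA$ be critical with $k\ge3$. Suppose that all the $A_i$ act as one scalar $\lambda$ on a $G$-invariant hyperplane $W$. Then $\cA$ is a noncommutative simplex construction if $k=n+1$, and a simplex construction if $k=n$.
\end{lemma}

\begin{proof}
Write $A_i=\lambda+v_if$, where $f\in V^*$ has kernel $W$. When rescaled to fix $f$, the elements of $G$ permute the distinct vectors $v_i$. So $f(v_i)=t$ is independent of $i$, and by Lemma~\ref{lem:perm}(1) the $v_i$ span a copy of $P$ or $Q$.

If $k=n+1$, then $V=Q$ with $v_i=e_i$. Here $t\ne0$ and $kt=0$, so $f=-t\alpha_i$ for every $i$. If instead $\cA$ is commutative, then $tv_if=tv_jf$, so $t=0$. Hence $W=Q$ with $v_i=e_i$.
\end{proof}

\begin{lemma}\label{lem:planes}
Let $\cA$ be critical and indecomposable, with $n=4$. Suppose that $B$ is a $G$-submodule such that $B$ and $T=V/B$ are irreducible planes, and that $\Sigma_k$ embeds in both $\PGL(B)$ and $\PGL(T)$. Then $p\ne2$, and $p=5$ if $k=5$. Moreover $B$ and $T$ can be identified with $F^2$ so that each $g\in G$ acts on $\Hom(T,B)$ and $\Hom(B,T)$ by a map
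\[
Y\longmapsto\sgn(g)\,g_0Yg_0^{-1}.
\]
Each of these modules is $F\oplus\sltwo\cong\sgn\oplus D$, and has no nonzero $\Sigma_4$-invariants.
\end{lemma}

\begin{proof}
By Dickson's classification (see \cite{Fab}), $\PGL_2(F)$ contains $\Sigma_4$ only if $p\ne2$, and $\Sigma_5$ only if $p=5$, and such a subgroup is unique up to conjugacy. All automorphisms of these two groups are inner. So we can arrange that $g$ acts on $T$ by a matrix $g_0$ and on $B$ by $\chi(g)g_0$, where $\chi$ is a character of $\Sigma_k$.

Under conjugation by $g_0$, the module $\sltwo$ is irreducible already for $\Sigma_4$, since the Klein four-group acts by three distinct characters that are permuted transitively. A transposition has trace $-1$ on it. The composition factors of $\End(V)$ are $F$, $\sltwo$ and their twists by $\chi$. By Lemma~\ref{lem:perm}(4), one of them is $D$, which has dimension $3$ and on which a transposition has trace $1$. Hence $\chi=\sgn$ and $D\cong\sgn\otimes\sltwo$.
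\end{proof}

\section{Classification of maximal totally symmetric sets}\label{sec:max}

\begin{proposition}\label{prop:max}
Theorem~\ref{thm:B}(1) holds in dimension $n$.
\end{proposition}

\begin{proof}
Here $k=n+1\ge3$, and $V$ is indecomposable by Lemma~\ref{lem:indec}.

\para{Case 1: $V$ is reducible under $G$}
Suppose that $k=3$, and let $W$ be a $G$-invariant line. If $A_3W\not\subset W$, then the ratio of the characters of $G$ on $W$ and $V/W$ is a character of $\Sigma_3$ that is trivial on $\Sigma_2$. It is then trivial, which makes $G$ abelian. This is absurd, so $W$ is $\cA$-invariant and Lemma~\ref{lem:hyp} applies.

Now let $k\ge4$. The composition factors are not all lines, because $[\Sigma_k,\Sigma_k]$ is not nilpotent. Suppose that one of them is a line. Then $\omega(V)$ is trivial, and a factor that is not a line has dimension at least $k-2$. This is Lemma~\ref{lem:small} for $k\ge5$, and is clear for $k=4$. After dualizing if necessary, $V$ has an irreducible submodule $W$ of dimension $k-2$. If $A_kW\not\subset W$, then the induced map $W\to V/W$ spans a $\Sigma_{k-1}$-stable line in $W^*$, contrary to Lemma~\ref{lem:perm}(2). So $W$ is $\cA$-invariant. The $A_i$ agree on $W$ and are scalar there by Schur's lemma. Again Lemma~\ref{lem:hyp} applies.

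If no factor is a line, then by Lemma~\ref{lem:small} we have $k=5$ and there are two planar factors $B$ and $T$. Proper quotients of $\Sigma_5$ are cyclic, so Lemma~\ref{lem:planes} applies, and $p=5$. The map $B\to T$ induced by $A_5$ is $\Sigma_4$-invariant, hence zero. Thus $B$ is $\cA$-invariant, and as before
\[
A_i=\blk{\lambda}{Y_i}{0}{\nu}
\]
for scalars $\lambda,\nu$. If $\lambda=\nu$, then $A_5-\lambda\in\Hom(T,B)$ is $\Sigma_4$-invariant and so vanishes, which is impossible. We may therefore take the $\nu$-eigenspace of $A_5$ as the complement to $B$, so that $Y_5=0$. The maps $Y_i=A_i-A_5$ for $i\le4$ span a nonzero quotient of $S$ inside $\sgn\oplus D$. This must be $\sltwo$, and Lemma~\ref{lem:tet} shows that $\cA$ is a $\tilde\Sigma_5$ construction.

\para{Case 2: $V$ is irreducible under $G$}
Now $J=0$, and $V$ is a projective representation of $\Sigma_k$. For an eigenvalue $\lambda$ of $A_k$, the kernel and image of $A_k-\lambda$ are nonzero and $\Sigma_{k-1}$-stable, and their dimensions add up to $k-1$. So the least dimension $m$ of a nonzero $\Sigma_{k-1}$-stable subspace satisfies $2m\le k-1$.

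If $m=1$, then $\omega(V)$ is trivial on a subgroup of index $k$. It is therefore killed by $k$ as well as by $\dim V=k-1$, so it is trivial. By Lemma~\ref{lem:perm}(2) and (3), $\cA$ is a noncommutative simplex construction.

If $m>1$, then $k\ge5$. Lemma~\ref{lem:small} excludes $k\ge7$. It also excludes $k=6$, where $V$ has odd dimension. So $k=5$, and the restriction of $V$ to $\Sigma_4$ has two planar composition factors. By the ordinary and Brauer character tables \cite{Atlas,ModAtlas}, a four-dimensional irreducible projective representation of $\Sigma_5$ is, up to rescaling, one of the following:
\begin{itemize}
\item $Q$, for $p\ne5$;
\item the basic representation, for $p\ne5$, which is the sum of two $\Alt_5$-stable planes that are interchanged by the odd permutations;
\item the spin representation with label $(3,2)$, or its reduction, for $p\ne2,3$; this is irreducible on $\Sigma_4$.
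\end{itemize}
Hence $p\ne5$ and $V$ is basic.

The set $\{\gamma_i\}$ of Example~\ref{ex:five} is not a noncommutative simplex construction or the dual of one, because $(\gamma_1-\gamma_2)^2=5$ is invertible. By what we have proved so far, it too is realized by the basic representation. We may thus assume that $\gamma_i\in\End(V)$, with the same realization map as $\cA$. It now suffices to show that $\End_{\Sigma_4}(V)$ has dimension at most two, for then $A_5=\lambda+\mu\gamma_5$.

For a module of length two this can fail only if the module is a sum of two isomorphic simple modules. In that case the lifts of $\Sigma_4$ would span a space of dimension four. But the lifts of $\Alt_4$ span a noncommutative algebra of block diagonal matrices, which has dimension at least three. The odd lifts span a space of block antidiagonal matrices of the same dimension. This is a contradiction.
\end{proof}

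\begin{proposition}
Theorem~\ref{thm:A} holds in dimension $n$.
\end{proposition}

\begin{proof}
Subsets of totally symmetric sets are totally symmetric. If $k\ge n+1$, Proposition~\ref{prop:max} shows that $A_1,\dots,A_{n+1}$ do not commute and have scalar sum. If $k\ge n+2$, realizing the transposition $(n+1\ \,n+2)$ gives $A_{n+1}=A_{n+2}$, a contradiction.
\end{proof}

\section{Classification of maximal commutative totally symmetric sets}\label{sec:cmax}

\begin{proposition}
Theorem~\ref{thm:B}(2) holds in dimension $n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:indec} we may assume that $V$ is indecomposable. Then $A_i=\lambda+N_i$, where the $N_i$ are nonzero commuting nilpotent operators.

If $k=2$, then $N_2=tN_1$ with $t\ne1$, and symmetry gives $t^2=1$. So $p\ne2$ and $t=-1$, which is the simplex construction.

If $k=3$, Remark~\ref{rem:cyclic} shows that $N_i=v_if_i$ has rank one, with $f_i(v_i)=0$. If $N_iN_j=N_jN_i$ were nonzero, then $v_i$ and $v_j$ would be proportional, and this would give $N_iN_j=0$. Thus $f_i(v_j)=0$ for all $i,j$. The spans of the $v_i$ and of the $f_i$ therefore have total dimension at most three. After dualizing, the $f_i$ are proportional, and Lemma~\ref{lem:hyp} applies.

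Let $k\ge4$. The powers of the nilpotent algebra generated by the $N_i$ give a $G$-invariant filtration of $V$. Refine it to a composition series $0\subset B\subseteq\dots\subseteq W\subset V$, and put $T=V/W$. Each $N_i$ maps each term into the preceding one. The tuple is degenerate on $W$ and on $V/B$, so $N_i-N_j\in\Hom(T,B)$. By Lemma~\ref{lem:perm},
\[
\dim B\cdot\dim T\ge k-2.
\]
If $B$ or $T$ is a line, we may dualize and assume that $T$ is. Then $\dim B\ge2$ and $\dim W/B\le1$. The common restriction of the $N_i$ to $W$ induces a $G$-map $W/B\to B$, which must be zero. So Lemma~\ref{lem:hyp} applies.

Otherwise one of $B,T$ has dimension $m$ with $1<m\le k/2$. Lemma~\ref{lem:small} excludes $k\ge6$. It also excludes $k=5$, where some factor has odd dimension and so $\omega(V)$ is trivial. Thus $k=4$, both $B=W$ and $T$ are planes, and $N_i\in\Hom(T,B)$.

If $\omega(V)$ were trivial, then $B$ and $T$ would be linear. The Klein four-group acts trivially on every irreducible planar representation of $\Sigma_4$, so we would get $N_1=N_2$. Hence $\omega(V)$ is nontrivial. Neither projective representation can then factor through $\Sigma_3$, and Lemma~\ref{lem:planes} applies. The invariant element $\sum N_i$ vanishes. As $p\ne2$, the $N_i$ lie in the span of their differences, which is $\sltwo$. By Lemma~\ref{lem:tet}, $\cA$ is sporadic.
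\end{proof}

This completes the proof of Theorems~\ref{thm:A} and~\ref{thm:B}. In particular, Lemma~\ref{lem:small} now holds for all $m$.

\section{Classification in the quadratic range}\label{sec:quad}

\subsection{Facts about symmetric groups}
We use the following results here and in Section~\ref{sec:lin}.

\begin{enumerate}
\item[(F1)] Let $l\ge15$ and $p\nmid l$. Up to sign twist, the only irreducible representations of $\Sigma_l$ of dimension less than $\delta(l)$ are $F$ and $Q$ (\cite[Theorem~7]{James} for $p>0$, and \cite{Rasala} for $p=0$). For $p=0$ the same is true of $\Alt_l$, because by \cite{Rasala} a partition whose degree is less than $2\delta(l)$ has a row or column of length at least $l-2$, and so is not self-conjugate.

\item[(F2)] For $l\ge8$ we have $H_2(\Alt_l,\mathbb Z)=\mathbb Z/2$. The corresponding double cover extends to $\Sigma_l$ and is nonsplit over $\Alt_4$. For $p\ne2$, the nontrivial or \emph{spin} class of $\Sigma_l$ remains nontrivial on $\Alt_4$ \cite{HH}. A projective representation of this class has dimension at least $2^{\lfloor(l-1)/2\rfloor}$ for $\Sigma_l$, and at least $2^{\lfloor(l-2)/2\rfloor}$ for $\Alt_l$. These bounds hold for $p=0$ and $l\ge4$, and for $p\nmid2l$ and $l\ge12$ (see \cite[Main Theorem]{KT}, and \cite{HH,Atlas} for small $l$).

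\item[(F3)] Let $k\ge10$ and $s\le k/2$, and let $H\le\Sigma_k$ have index less than $\binom ks$. Then either $k$ is even and the index is $\frac12\binom{k}{k/2}$, or, up to conjugacy, $\Alt_{k-r}\le H\le\Sigma_r\times\Sigma_{k-r}$ for some $r<s$ \cite[Theorem~5.2B]{DM}.

\item[(F4)] For $l\ge5$, a nontrivial linear representation of $\Alt_l$ has dimension at least $l-4$. This weak bound follows from Theorem~\ref{thm:A}, applied to the transpositions $(1\,i)$ in a subgroup isomorphic to $\Sigma_{l-2}$.
\end{enumerate}

Until Example~\ref{ex:bad} we assume that $k\ge15$ and $p\nmid k$.

\begin{lemma}\label{lem:coh}
An $\Alt_k$-module whose composition factors are all $F$ or $Q$ is semisimple. For such a module $Y$ we have $H^1(\Alt_k,Y)=H^1(\Alt_7,Y)=0$. If $p\ne2$, then $H^2(\Alt_k,Y)=0$. If $p=2$, then the restriction $H^2(\Alt_k,Y)\to H^2(\Alt_7,Y)$ is injective.
\end{lemma}

\begin{proof}
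The modules $F$ and $Q$ are self-dual summands of $P$. The stabilizers of basis vectors of $P\otimes P$ in $\Alt_k$, and of $P$ in $\Alt_7$, are perfect. Shapiro's lemma therefore gives the vanishing of the relevant $\mathrm{Ext}^1$ and $H^1$ groups. It also gives
\[
H^2(\Alt_k,F)\oplus H^2(\Alt_k,Q)\cong H^2(\Alt_{k-1},F).
\]
By (F2), the first and last groups here are both $\Hom(\mathbb Z/2,F)$, so the middle one vanishes. When $p=2$, the first is spanned by the class of the double cover, which is nonzero on $\Alt_7$.
\end{proof}

\subsection{The splitting theorem}
The difficulty in positive characteristic is that $J$ may have any composition factor of $Q\otimes Q$, and Lemma~\ref{lem:coh} does not control these. We confine the unwanted factors to an ideal $\fa$, through which we lift algebras instead of groups.

\begin{theorem}\label{thm:split}
Let $V$ carry a nondegenerate tuple, and let $G\le G(V)$ be a subgroup that $\pi$ maps onto $\Alt_k$ with kernel $1+J$. Suppose that every $G$-composition factor of $V$ is $F$ or $Q$. Then $G\to\Alt_k$ has a homomorphic section, and any two such sections are conjugate under $1+J$.
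\end{theorem}

\begin{proof}
Write $\Delta_{ij}=A_i-A_j$. Put $q=3$ if $p\ne3$, and $q=5$ if $p=3$. A \emph{$q$-lift} is an element of order $q$ in $G$ that maps to a $q$-cycle. The group $1+J$ is filtered by the $F$-vector spaces $J^r/J^{r+1}$, and $q$ is invertible in $F$. So every $q$-cycle has a $q$-lift, which is unique up to conjugation by $1+J$.

\para{Step 1: $q$-lifts act locally}
Let $g$ be a $q$-lift of a cycle with support $\Omega$. We claim that
\begin{equation}\label{eq:local}
g\Delta_{ij}=\Delta_{ij}=\Delta_{ij}g\qquad(i,j\notin\Omega).
\end{equation}
By the uniqueness just noted, the image in $\Alt_k$ of the centralizer $C$ of $g$ contains $\Alt(\Omega^c)$. Let $V_\zeta$ be an eigenspace of $g$ with $\zeta\ne1$. It is invariant under $C$ and under the $A_i$ with $i\notin\Omega$, and these $A_i$ form an alternating tuple on it.

The eigenvalue $\zeta$ has multiplicity at most one in each composition factor of $V$. So $C$ preserves a complete flag in $V_\zeta$, and acts there through a solvable group. Since $\Alt(\Omega^c)$ is not solvable, the tuple on $V_\zeta$ is degenerate. Thus $\Delta_{ij}V_\zeta=0$. As $g$ is diagonalizable and commutes with $\Delta_{ij}$, this proves \eqref{eq:local}.

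\para{Step 2: the ideal}
Let $\Lambda\supset J$ be the linear span of $G$, and put
\[
\fa=\{\varphi\in J:\varphi\Delta_{ij}=0\text{ for all }i,j\}.
\]
We claim that $\fa$ is a nilpotent ideal of $\Lambda$. Let $\varphi\in\fa$, and let $g\in G$ map to $\sigma$. Then
\[
A_ig\varphi=gA_{\sigma^{-1}(i)}\varphi=gA_i\varphi=g\varphi A_i,
\]
so $g\varphi\in E\cap\Lambda J$. Since $\Lambda J=J\Lambda$, this intersection is a nilpotent ideal of $E$, and so lies in $J$. Hence $g\varphi\in\fa$. As $G$ normalizes $\fa$, the claim follows.

\para{Step 3: the composition factors of $J/\fa$}
We show that under conjugation by $G$ they are all $F$ or $Q$. It is enough to treat the dual $Z=(J/\fa)^*$. Let $Z_{ij}\subset Z$ consist of the functionals $\varphi\mapsto\xi(\varphi\Delta_{ij})$ with $\xi\in\End(V)^*$. The group $G$ permutes these subspaces according to their indices. They span $Z$, and since $\Delta_{jj'}=\Delta_{ij'}-\Delta_{ij}$, we have $Z=\sum_jZ_{ij}$ for each fixed $i$. By \eqref{eq:local}, a $q$-lift whose support avoids $i$ and $j$ fixes $Z_{ij}$ pointwise.

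Let $g,h$ be $q$-lifts with disjoint supports, and choose $i$ outside both supports. If $h$ fixes $j$, then $(h-1)Z_{ij}=0$. Otherwise $(h-1)Z_{ij}\subset Z_{ij}+Z_{i,h(j)}$, which $g$ fixes pointwise. Therefore
\begin{equation}\label{eq:quad}
(g-1)(h-1)Z=0.
\end{equation}

Let $I$ be the augmentation ideal of the group algebra of $1+J$. It acts nilpotently on $Z$ and preserves each $Z_{ij}$. So each $I^rZ/I^{r+1}Z$ is an $\Alt_k$-module spanned by vectors that are fixed by the pointwise stabilizer of some two indices. Take one such vector, and denote its translates by $y_{ij}$, $i\ne j$. Given distinct $i,i',j,j'$, apply \eqref{eq:quad} to disjoint $q$-cycles sending $i$ to $i'$ and $j$ to $j'$. This gives
\[
y_{ij}-y_{ij'}=y_{i'j}-y_{i'j'}.
\]
Call this vector $w_{jj'}$. Then $w_{jj'}+w_{j'j''}=w_{jj''}$, so the $w_{jj'}$ span a quotient of $S\cong Q$. Modulo their span, $y_{ij}$ depends only on $i$, so the $y_{ij}$ span a quotient of $P$. This completes Step 3.

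\para{Step 4: a section over $\Alt_7$ when $p=2$}
Let $g_1,g_2,g_3$ be $3$-lifts of $(1\,2\,3)$, $(3\,4\,5)$, $(5\,6\,7)$. They act on the disjoint union of the spaces $W_j=\Delta_{jk}V$ for $j<k$. By \eqref{eq:local}, each is the identity on every $W_j$ with $j$ outside its support.

Use $g_1$ to identify $W_2,W_3$ with $W_1$. Then use $g_2$ to identify $W_4,W_5$ with $W_3$, and $g_3$ to identify $W_6,W_7$ with $W_5$. Since $g_r^3=1$, each $g_r$ now acts on $W_1\times\{1,\dots,7\}$ through the second coordinate alone. An element of $\langle g_1,g_2,g_3\rangle\cap(1+J)$ thus fixes every $W_j$ pointwise, and so lies in $1+\fa$. Hence $G/(1+\fa)\to\Alt_k$ has a section over $\Alt_7$.

\para{Step 5: a section modulo $\fa$}
Put $K_r=1+J^r+\fa$. By Step 3, Lemma~\ref{lem:coh} applies to each module $K_r/K_{r+1}$. By the vanishing of $H^1$ and induction on $r$, any two sections of $G/K_r$ over $\Alt_k$ are conjugate under $1+J$. The same holds over $\Alt_7$.

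The obstruction to lifting a section from $G/K_r$ to $G/K_{r+1}$ lies in $H^2(\Alt_k,K_r/K_{r+1})$. It vanishes if $p\ne2$. If $p=2$, the restriction of the section to $\Alt_7$ is conjugate to the one coming from Step 4, so it lifts. The obstruction then vanishes on $\Alt_7$, and hence vanishes. We obtain a section
\[
\bar\rho:\Alt_k\to G/(1+\fa)\subset(\Lambda/\fa)^\times,
\]
unique up to conjugation by $1+J$.

\para{Step 6: lifting through $\fa$}
As a left $G$-module, $\Lambda$ embeds in a direct sum of copies of $V$. So $\Lambda/\fa$ has only the composition factors $F$ and $Q$, and is semisimple under $\bar\rho$. The span $\bar\Lambda_0$ of $\bar\rho(\Alt_k)$ acts faithfully on it, and is therefore a semisimple algebra. By the Wedderburn--Malcev theorem, the inclusion $\bar\Lambda_0\subset\Lambda/\fa$ lifts to an algebra homomorphism $\bar\Lambda_0\to\Lambda$, unique up to conjugation by $1+\fa$. Its composite with $\bar\rho$ takes values in $G$, since $g+\fa=g(1+\fa)$ for $g\in G$. This is the required section.

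Conversely, any section lifting $\bar\rho$ makes $V$ semisimple. It therefore spans a semisimple algebra, which meets $\fa$ trivially, and so it arises in the way just described. This proves uniqueness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Suppose that a linear action of $\Alt_k$ realizes the even permutations of a tuple, and makes the underlying space isomorphic to $(Q\otimes M)\oplus L$. Since $A_k$ commutes with $\Alt_{k-1}$, Lemma~\ref{lem:perm}(3) shows that the tuple has the form \eqref{eq:model}. By Schur's lemma, two data are isomorphic exactly when their tuples are $\Alt_k$-equivariantly isomorphic.

\para{Existence}
It suffices to construct such an action on each orbit sum $\cO(U)$ of dimension less than $\delta(k)$. If $U$ is degenerate, use the trivial action.

Suppose that $H(U)$ does not contain $\Alt_k$. By (F3) with $s=2$, we may assume that $\Alt_{k-1}\le H(U)\le\Sigma_{k-1}$. Then $\dim U<k/2$, so $A_1=\dots=A_{k-1}$ on $U$ by Lemma~\ref{lem:small}(1). Thus $H(U)=\Sigma_{k-1}$ and $\cO(U)=P\otimes U$, and we use the action on $P$.

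Suppose finally that $U$ is nondegenerate and alternating. If $H(U)=\Sigma_k$, its composition factors are projective representations of $\Sigma_k$ of dimension less than $\delta(k)$. If $H(U)=\Alt_k$, they lift to the double cover and have dimension less than $\delta(k)/2$, so they induce to such representations. Since $2^{\lfloor(k-1)/2\rfloor}\ge\delta(k)$, (F1) and (F2) show that in both cases the factors restrict on $\Alt_k$ to $F$ or $Q$, up to rescaling. In particular, $\omega(U)$ is trivial on $\Alt_k$.

Lift $\Alt_k$ to $G(U)/(1+J)$, and let $G$ be the preimage of the lift in $G(U)$. As $\Alt_k$ is perfect, the $G$-composition factors of $U$ are exactly $F$ or $Q$. Theorem~\ref{thm:split} and Lemma~\ref{lem:coh} give the required action on $U$. So $U$ has the form \eqref{eq:model}, and consequently $\cO(U)=U$.

We can make the datum reduced by replacing any summand that has $L=0$ and $b=0$ with the datum that has $M=0$ and gives the same degenerate tuple.

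\para{Uniqueness}
Write $V=\bigoplus_U\cO(U)\otimes Y_U$, with one $U$ from each orbit and with multiplicity spaces $Y_U$. Let $\rho_0$ be the action just constructed, taken to be trivial on each $Y_U$. Let $\rho$ be the action coming from an isomorphism with $\cA(\bx)$, where $\bx$ is reduced. We must show that $\rho$ and $\rho_0$ are conjugate under $E^\times$.

The group $(E/J)^\times$ is a product of groups $\GL(Y_U)$, one for each translate of each $U$. The action $\rho_0$ permutes these factors, and the stabilizer of a factor acts trivially on it. By the nonabelian Shapiro lemma, the class of the cocycle $\sigma\mapsto\rho(\sigma)\rho_0(\sigma)^{-1}$ in $(E/J)^\times$ is given by a linear representation of $H(U)\cap\Alt_k$ on each $Y_U$. If $U$ is nondegenerate, then $\dim\cO(U)\ge k-1$. In that case $\dim Y_U<k/2$, and the representation is trivial by (F4).

After conjugation by $E^\times$, therefore, $\rho$ agrees modulo $1+J$ with an action $\rho_1$ that differs from $\rho_0$ only by acting on the $Y_U$ with $U$ degenerate. Theorem~\ref{thm:split}, applied to $(1+J)\rho(\Alt_k)$, shows that $\rho$ and $\rho_1$ are conjugate. So each $Y_U$ is a sum of copies of $F$ and $Q$. A copy of $Q$ would give a summand of $\bx$ with $L=0$ and $b=0$. Hence $\rho_1=\rho_0$.

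\para{Commutativity}
Using $\alpha_1(e_2)=\alpha_2(e_1)=-1$, one finds that the upper left block of $[A_1,A_2]$ is
\[
(e_2\alpha_2-e_1\alpha_1)\otimes(ab-ba)+(e_1\alpha_2-e_2\alpha_1)\otimes(cd-b^2).
\]
The off-diagonal blocks are $(e_2-e_1)\otimes(ac+bc-ca')$ and $(\alpha_1-\alpha_2)\otimes(da+db-a'd)$, and the lower right block is zero. The pairs $e_1,e_2$ and $\alpha_1,\alpha_2$ are linearly independent, so the commutator vanishes exactly when \eqref{eq:comm} holds. \qed

\subsection{The hypotheses of Theorem~\ref{thm:C}}

\begin{remark}[The range is optimal for $p=0$]\label{rem:sharp}
Let $V$ be the irreducible representation with partition $(k-2,2)$, so that $n=\delta(k)$. The stabilizer of $i$ has a unique summand $W_i\subset V$ of type $(k-2,1)$. Let $A_i$ be the projection onto $W_i$ that is orthogonal for the invariant form.

As a $\Sigma_{k-2}$-submodule of $W_1$, the intersection $W_1\cap W_2$ has dimension $0$, $1$, $k-3$ or $k-2$. Subspaces of dimension $k-2$ that meet pairwise in codimension at most one either share a subspace of dimension $k-3$ or lie in one of dimension $k-1$. Irreducibility excludes both possibilities. So $A_1-A_2$ has rank
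\[
\dim(W_1+W_2)-\dim(W_1\cap W_2)\ge2k-6.
\]
In \eqref{eq:model}, however, $A_2=sA_1s$ with $s-1$ of rank $\dim M$. The rank of $A_1-A_2$ is then at most $2\dim M\le2n/(k-1)<k-2$.
\end{remark}

\begin{example}[Failure when $p\mid k$]\label{ex:bad}
Let $p$ be an odd prime dividing $k\ge5$. We construct a set in dimension $2k-3$ that has no homomorphic realization map. Let $\varepsilon\in Q^*$ satisfy $\varepsilon(e_i)=1$ for all $i$, so that $\ker\varepsilon=D$. On $V=Q\oplus F^{k-2}$ choose functionals $f_1,\dots,f_k$ that extend $\varepsilon$ and whose only linear relation is $\sum f_i=0$. Their common kernel is $D$. Put $A_i=e_if_i$. A permutation acts on $Q$ by permuting the $e_i$, and on $V/D$ by permuting the $f_i$. Both actions are trivial on $Q/D$, so they are induced by one automorphism of $V$. Thus the $A_i$ are totally symmetric.

Suppose that a linear action of $\Sigma_k$ realizes this set. Since $f_j(e_i)=1$, after twisting by a character it permutes both the $e_i$ and the $f_i$. The composition factors are then $D,F,D$. The $(-1)$-eigenspace of a transposition $t$ is a plane. A disjoint transposition $s$ acts on this plane unipotently, hence trivially, so $(s-1)(t-1)=0$.

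Take a $(-1)$-eigenvector $y_{12}\notin Q$ of $(1\,2)$, and let $y_{ij}$ be its translates. As in Step 3, the vectors $y_{ij}-y_{ij'}$ span a quotient $Y$ of $S$, and $Y$ maps onto $V/Q$. So $\dim(Y\cap Q)\le1$, and Lemma~\ref{lem:perm}(1) gives $V=Q\oplus Y$ with $Y\cong D$. But $D$ is irreducible under $\Sigma_{k-1}$, so every $f_i$ vanishes on $Y$. The $f_i$ are then all equal, a contradiction.
\end{example}

\section{Homomorphic realization maps in characteristic zero}\label{sec:lin}

We now prove Theorem~\ref{thm:D}. In this section $p=0$ and $k\ge4$.

\subsection{Two sets with no homomorphic realization map}
Give $P$ (for $k$ even) or $Q$ (for $k$ odd) a nondegenerate invariant quadratic form. Its Clifford algebra is a matrix algebra of degree $2^{\lfloor k/2\rfloor}$. As in Example~\ref{ex:five}, the $k$ natural generators $\gamma_i$ are totally symmetric, and the realizing matrices are unique up to scalars. Let $z$ be the volume element, which anticommutes with every $\gamma_i$. The transpositions $(1\,2)$ and $(3\,4)$ are realized by $(\gamma_1-\gamma_2)z$ and $(\gamma_3-\gamma_4)z$. These anticommute, so no realization map is a homomorphism.

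Next let $A_1,\dots,A_4$ be the sporadic construction on $U=F^4$ with $\lambda=1$, and put $A_i=0$ for $i>4$. The direct sum of the translates of $U$, one for each $4$-element subset of the indices, is totally symmetric and has dimension $4\binom k4$. (This is an induction in the sense of \cite{CS}.) The subspace $U$ is the intersection of the images of $A_1,\dots,A_4$. A homomorphic realization map would therefore give a representation of $\Sigma_4$ on $U$, preserving the plane $B$ fixed by $A_1,\dots,A_4$. The Klein four-group would act trivially on $B$ and $U/B$, hence on $U$. This is impossible, since $A_1\ne A_2$ on $U$.

\subsection{The lower bound}
Let $U$ be indecomposable, and write $H=H(U)$, $\omega=\omega(U)$ and $m=[\Sigma_k:H]$. The kernel $1+J$ of $G(U)/F^\times\to H$ is filtered by $\mathbb Q$-vector spaces, so this surjection splits. Thus $H$ is realized by a projective representation $\rho$ on $U$ of class $\omega$. If $\omega$ is trivial, we can rescale $\rho$ and induce it to obtain a homomorphic realization map for $\cO(U)$. It remains to prove the following.

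\begin{proposition}
If $\omega$ is nontrivial, then $m\dim U\ge N(k)$.
\end{proposition}

\begin{proof}
The tuple on $U$ is nondegenerate, and $\dim U\ge2$.

\para{Case 1: $H$ contains $\Alt_k$}
The operator $A_k$ is not scalar, so $U$ is reducible under the stabilizer of $k$. If $H=\Sigma_k$ and $k\ge5$, then (F2) gives $\dim U\ge2\cdot2^{\lfloor(k-2)/2\rfloor}=2^{\lfloor k/2\rfloor}$. If $H=\Sigma_4$, then $\dim U$ is even and at least $3$, hence at least $4$.

If $H=\Alt_k$ and $k\ge8$, then (F2) gives $2\dim U\ge4\cdot2^{\lfloor(k-3)/2\rfloor}\ge2^{\lfloor k/2\rfloor}$. If $H=\Alt_k$ and $k\le7$, then Lemma~\ref{lem:small}(1) gives $2\dim U\ge2(k-2)\ge2^{\lfloor k/2\rfloor}$.

\para{Case 2: $H$ does not contain $\Alt_k$}
Suppose that $m\dim U<N(k)$. Then $m<2^{\lfloor k/2\rfloor-1}$ and $m<2\binom k4$. We have $m\ge k$, or $m\ge3$ if $k=4$, so the first inequality forces $k\ge10$. It also excludes the index $\frac12\binom k{k/2}$. Moreover $m<\binom k5$, by the first inequality for $k\le13$ and by the second for $k\ge14$. By (F3) we may assume that
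\[
\Alt_l\le H\le\Sigma_r\times\Sigma_l,\qquad l=k-r,\quad1\le r\le4.
\]
Then $m\ge\binom kr\ge10$. If $r\ge2$, the first inequality forces $k\ge16$. So $l\ge9$ in all cases.

If $\omega$ were nontrivial on $\Alt_l$, then (F2) would give $m\dim U\ge10\cdot2^{\lfloor(k-6)/2\rfloor}>2^{\lfloor k/2\rfloor}$. So we may assume that $\rho$ is linear on $\Alt_l$. By (F2) again, this implies $r\ge2$.

For $r=2,3,4$, the bound $\dim U<4\binom k4/\binom kr$ reads $\dim U<l(l-1)/3$, $\dim U<l$ and $\dim U<4$, respectively. If $l\ge15$, then (F1) shows that $U\cong(Q_l\otimes M)\oplus L$ under $\Alt_l$, where $Q_l$ is the module $Q$ for $\Sigma_l$. If $l\le14$, then $16\le k\le18$ and $\dim U<2^9/\binom{16}2<5$. In that case $\Alt_l$ acts trivially by (F4), and we have the same description with $M=0$.

Let $\rho_0$ be the natural extension of this action to $\Sigma_l$. Its image lies in the span of $\rho(\Alt_l)$, so it commutes with the $r$ operators whose indices $\Alt_l$ fixes. By Lemma~\ref{lem:perm}(3), the other $l$ operators have the form \eqref{eq:model}, so $\rho_0$ permutes them. Thus $H=K\times\Sigma_l$ for some $K\le\Sigma_r$.

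Since $\Alt_l$ is perfect, $\rho(K)$ commutes with $\rho(\Alt_l)$, and hence with $\rho_0(\Sigma_l)$. So $\omega$ is inflated from $K$, and is nontrivial on $K$. Subgroups of $\Sigma_3$ have trivial Schur multiplier, so $r=4$ and $[\Sigma_4:K]\dim U<4$. Therefore $K=\Sigma_4$, and $\dim U=2$ because it is even. By Theorem~\ref{thm:A}, the four operators permuted by $K$ coincide on $U$. The identity matrix then realizes every element of $K$, so $\omega$ is trivial on $K$. This is a contradiction.
\end{proof}

\begin{thebibliography}{CCNPW85}

\bibitem[Cap22]{Cap}
N.~Caplinger, \emph{Large totally symmetric sets}, arXiv:2208.09050, 2022.

\bibitem[CM24]{CM}
N.~Caplinger and D.~Margalit, \emph{Totally symmetric sets}, arXiv:2401.13739, 2024.

\bibitem[CS22]{CS}
N.~Caplinger and N.~Salter, \emph{Totally symmetric sets in the general linear group}, arXiv:2202.10216, 2022.

\bibitem[CCNPW85]{Atlas}
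J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[DM96]{DM}
J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem[Fab23]{Fab}
X.~Faber, \emph{Finite $p$-irregular subgroups of $\mathrm{PGL}_2(k)$}, La Matematica 2 (2023), 479--522.

\bibitem[FGI24]{FGI}
M.~Fickus, E.~Gomez-Leos and J.~W. Iverson, \emph{Radon--Hurwitz Grassmannian codes}, arXiv:2404.06417, 2024.

\bibitem[FIJM24]{FIJM}
M.~Fickus, J.~W. Iverson, J.~Jasper and D.~G. Mixon, \emph{Totally symmetric Grassmannian codes}, arXiv:2406.19542, 2024.

\bibitem[HH92]{HH}
P.~N. Hoffman and J.~F. Humphreys, \emph{Projective representations of the symmetric groups}, Oxford University Press, 1992.

\bibitem[Jam83]{James}
G.~D. James, \emph{On the minimal dimensions of irreducible representations of symmetric groups}, Math. Proc. Cambridge Philos. Soc. 94 (1983), 417--424.

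\bibitem[JLPW95]{ModAtlas}
C.~Jansen, K.~Lux, R.~Parker and R.~Wilson, \emph{An atlas of Brauer characters}, Oxford University Press, 1995.

\bibitem[KM19]{KM}
K.~Kordek and D.~Margalit, \emph{Homomorphisms of commutator subgroups of braid groups}, arXiv:1910.06941, 2019.

\bibitem[KT12]{KT}
A.~S. Kleshchev and P.~H. Tiep, \emph{Small-dimensional projective representations of symmetric and alternating groups}, Algebra Number Theory 6 (2012), 1773--1816.

\bibitem[Ras77]{Rasala}
R.~Rasala, \emph{On the minimal degrees of characters of $S_n$}, J. Algebra 45 (1977), 132--181.

\end{thebibliography}

\end{document}
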